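# Every graph has a pivot Gray code

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the spanning trees of every connected graph can be listed so that consecutive trees differ by exchanging two edges with a common endpoint. This answers a question of Cameron, Grubb and Sawada. More strongly, for any root, the trees can be listed so that each step changes the parent of one vertex. This settles Knuth's problem on Gray codes for arborescences for all symmetric digraphs. For simple graphs we determine exactly when this listing can be cyclic. We also settle Knuth's problem for every digraph with two parallel arcs to the root.

## 1. Introduction

Cummins [5] proved that the spanning trees of a connected graph can be listed so that consecutive trees differ by one edge exchange. A *pivot Gray code* is such a listing in which the two exchanged edges always share an endpoint. Cameron, Grubb and Sawada [3] asked whether every graph has one; this is Problem 1 in both [1] and [2].

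Knuth [8, Exercise 7.2.1.6–102] asked a stronger question. An *arborescence* of a digraph $D$ with root $r$ is a spanning tree directed towards $r$. A *flip* changes the outgoing arc of one vertex and yields another arborescence. The arborescences and flips form the *flip graph* $F(D)$. Does $F(D)$ always have a Hamilton path?

For an undirected graph $G$ with root $r$, let $F(G)$ be the flip graph of the symmetric digraph obtained by replacing each edge by two opposite arcs. A Hamilton path in $F(G)$ is a pivot Gray code.

**Previous results.** Pivot Gray codes were known for special classes, including fans [3], outerplanar triangulations [1] and complete graphs [10]. Bonamy, Hoffmann, Legrand-Duchesne and Rote [2] answered Knuth's question for tournaments. Liu and Wong [9] answered it, with constant amortized time algorithms, for complete graphs, split graphs, and proper interval graphs rooted at the leftmost interval. Chen [4] had claimed that flip graphs with at least three vertices have Hamilton cycles, but Rao and Raju [12] observed that $F(G)$ is a path when $G$ is a cycle.

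**New results.**

**Theorem 1.** For every connected multigraph $G$ and every root, $F(G)$ has a Hamilton path. In particular, every connected graph has a pivot Gray code. Every connected simple graph other than a tree has a cyclic pivot Gray code.

We deduce this from a classification. The *rank* of a connected graph is $|E|-|V|+1$. Each block is rooted at its vertex nearest to $r$. A *basket* consists of an even cycle of length at least four and a root joined to two cycle vertices at odd distance along the cycle. Call $G$ *exceptional* if one of the following holds:

- $G$ has rank at most one;
- every block is a bridge or an odd cycle;
- one block is a basket and all others are bridges.

A graph is *edge-Hamiltonian* if each of its edges lies on a Hamilton cycle.

**Theorem 2.** Let $G$ be a connected loopless multigraph with root $r$ such that $G-r$ is simple. Then $F(G)$ has a Hamilton path. It has a Hamilton cycle if and only if $G$ is not exceptional. If $G$ is not exceptional and has rank at least three, then $F(G)$ is edge-Hamiltonian.

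One ingredient holds without any symmetry assumption.

**Theorem 3.** Suppose a digraph $D$ has an arborescence, and some vertex has two parallel arcs to the root. Then $F(D)$ is complete or has a Hamilton cycle. Every edge of $F(D)$ whose ends both contain the same one of these two arcs lies on a Hamilton cycle.

By doubling an arc $e$ into the root, the arborescences of *any* digraph can therefore be listed by flips so that those avoiding $e$ appear once and those containing $e$ appear once or twice. We do not settle Knuth's question for all digraphs, and we make no claim about running time.

We use deletion and contraction as in [5, 6], but only at the root, where contraction preserves flips (compare [2]). The gluing in Section 3 is inspired by Pruesse and Ruskey's treatment of antimatroids [11].

## 2. Preliminaries

Every vertex is its own descendant and ancestor. A *leaf* has no children. An arc $u\to w$ can be flipped in exactly when $w$ is not a descendant of $u$.

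Flip graphs are connected. Indeed, given arborescences $x\ne y$, take a vertex nearest to $r$ in $y$ at which they differ. Its arc in $y$ can be flipped into $x$.

A *DFS tree* is a spanning tree in which every non-tree edge joins a vertex to an ancestor. Each non-tree edge then gives exactly one flip. A connected graph containing a cycle has at least two DFS trees.

The graph $F(G)$ is the Cartesian product of the flip graphs of the blocks. A bridge contributes one vertex, and an $n$-cycle contributes the $n$-vertex path $P_n$. A *grid* is a product of paths. We use the following facts.

- **(G1)** Every edge of a grid lies on a Hamilton path. If $h$ is a corner and $h'$ is adjacent to it, some Hamilton path starts with $h,h'$.
- **(G2)** If $m,n\ge2$ and $mn$ is even, then $P_m\square P_n$ has a Hamilton cycle containing any two prescribed adjacent sides.
- **(G3)** If $m,n\ge3$ are odd, then any two distinct vertices of $P_m\square P_n$ in the colour class of the corners are joined by a Hamilton path. In particular, deleting a corner leaves a graph with a Hamilton cycle.

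The usual snake and comb constructions give (G1) and (G2). Fact (G3) is from [7].

Two edges are *parallel* in a flip graph or product if they are opposite edges of a 4-cycle. Disjoint cycles containing parallel edges can be *spliced*: replace these edges by the other two edges of the 4-cycle.

**Lemma 4.** Suppose $H$ has a Hamilton cycle, and $H'$ has a Hamilton cycle or is a grid with at least two vertices. Then $H\square H'$ is edge-Hamiltonian.

*Proof.* Every edge of $H'$ lies on a Hamilton path, so we may assume $H'$ is a path. Fix a Hamilton cycle $C$ of $H$ and an edge $\varepsilon$ of the product. Choose a Hamilton path of $H$ that contains the projection of $\varepsilon$ if this is an edge, or starts at it if this is a vertex, and otherwise uses only edges of $C$. Traversing this path forwards and backwards in two consecutive copies of $H$ gives a cycle through $\varepsilon$. Splice in the remaining copies of $C$ one at a time, without removing $\varepsilon$. ∎

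*Proof of Theorem 1 from Theorem 2.* Take a Hamilton path in the flip graph of the underlying simple graph. The trees of $G$ lying over one tree of that graph form a product of complete graphs, which has a Hamilton path from any vertex. Traverse these products in turn.

For the cyclic statement, consider a non-bridge block of a simple graph. If it is a cycle, move the omitted edge around it. Otherwise root it at a vertex of degree at least three. It is then not exceptional, so it has a cyclic pivot Gray code. Lemma 4 combines the blocks. ∎

## 3. Two parallel arcs to the root

Let $v$ have two arcs to $r$, named $0$ and $1$. A *forest* is an acyclic choice of one outgoing arc at every vertex other than $r$ and $v$. It consists of an $r$-tree and a $v$-tree. Let $X$ be the flip graph of the forests; it is connected.

For a forest $x$, let $\Phi(x)$ be the set of arcs from $v$ into the $r$-tree. The arborescences are the pairs $x^\alpha$ with $\alpha\in\Phi(x)$. For fixed $x$ they form a clique, the *fibre* of $x$.

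Call $x$ *rich* if $\Phi(x)\ne\{0,1\}$. A flip moves one subtree, so the sets $\Phi$ of adjacent forests are nested. Hence adjacent rich forests share an arc other than $0$ and $1$.

Write $\pi(w)$ for the vertex set of the path from $w$ to $r$ or $v$. Two flips of $x$ at different vertices *conflict* if performing both creates a cycle. Thus $u\to w$ and $u'\to w'$ conflict exactly when $u'\in\pi(w)$ and $u\in\pi(w')$. Flips at two vertices of one path $\pi(w)$ never conflict. This has the following consequence.

**(C)** Suppose $y$ arises from $x$ by replacing $u\to w$ with $u\to w'$. If a flip at $u'\ne u$ is available in $x$ but not in $y$, then $u'\in\pi(w')\setminus\pi(w)$.

Call a forest *tame* if none of its flips conflict. If $|X|=1$, then $F(D)$ is complete. Otherwise Theorem 3 follows from part (I) of the next lemma.

**Lemma 5.** Let $i\in\{0,1\}$.

**(I)** For every edge $xy$ of $X$, there is a Hamilton path of $F(D)$ from $x^i$ to $y^i$.

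**(II)** Let $x$ be tame and $\alpha\in\Phi(x)\setminus\{i\}$. If $x$ is rich and $\alpha\in\{0,1\}$, assume also that every neighbour of $x$ is rich. Then there is a Hamilton path from $x^i$ to $x^\alpha$. If $|X|\ge2$, it can be chosen to contain an edge $x^jy^j$ with $j\in\{0,1\}$.

*Proof.* We prove both parts by induction on $|X|$, taking $i=0$ by symmetry. The case $|X|=1$ is immediate. Splitting the outgoing arcs of a vertex $u\neq v$ into two sets partitions $F(D)$ into two flip graphs of the same kind.

*Part (I).* Let $y$ arise from $x$ by replacing $g=(u\to w)$ with $g'=(u\to w')$.

Suppose some flip at another vertex is available in both $x$ and $y$, giving $x'$ and $y'$. Separate $g$ from the other arcs of $u$. Induction gives Hamilton paths of the two parts from $x^0$ to $(x')^0$ and from $(y')^0$ to $y^0$. Join them.

Otherwise, by (C), all flips of $x$ away from $u$ are at vertices of $\pi(w')\setminus\pi(w)$. Those of $y$ are at vertices of $\pi(w)\setminus\pi(w')$. No path $\pi(w'')$ meets both sets.

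Let $S'$ consist of $g'$ and all available arcs $u\to w''$ for which $\pi(w'')$ meets $\pi(w')\setminus\pi(w)$. Let $S$ consist of the other arcs of $u$, including $g$. Then $x$ is tame in the $S$-part and $y$ is tame in the $S'$-part.

If $x$ and $y$ are both rich, choose $\beta\in\Phi(x)\cap\Phi(y)$ other than $0,1$. Otherwise put $\beta=1$. We apply (II) in both parts to obtain the path
$$x^0,\dots,x^\beta,\;y^\beta,\dots,y^0.$$
The extra hypothesis of (II) matters only when exactly one of $x,y$ is rich. In that case $w$ and $w'$ lie in different trees, and $S,S'$ separate the available arcs according to the tree containing their head. Within its own part, every flip of the rich forest therefore either moves $u$ within the $r$-tree or is at a vertex of the $v$-tree. Neither kind shrinks the $r$-tree, so the hypothesis holds.

*Part (II).* First suppose $x$ has flips at two or more vertices. Let $y$ arise from a flip at $u$, and separate the arc of $u$ in $x$ from its other arcs. By induction, the part containing $x$ has the required path, with some edge $x^jz^j$, $j\in\{0,1\}$. Since $x$ is tame, the flips giving $y$ and $z$ combine to give a forest $y'$. By (I), the other part has a Hamilton path from $y^j$ to $(y')^j$. Insert it into the edge $x^jz^j$.

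Now suppose all flips of $x$ are at $u$, whose arc in $x$ is $g=(u\to w)$. By connectivity, $x$ is the only forest containing $g$. Choose a flip $u\to w'$ maximizing $|\pi(w')\cap\pi(w)|$, and let $y$ be the result.

By (C), all flips of $y$ away from $u$ are at vertices of $\pi(w)\setminus\pi(w')$. By maximality, $\pi(w'')$ avoids this set for every available arc $u\to w''$ other than $g$. Hence $y$ is tame in $D-g$. There are three cases.

- *$x$ is not rich.* Then $\alpha=1$, and we use $x^0,y^0,\dots,y^1,x^1$. To justify (II) when $y$ is rich, note that $w$ then lies in the $v$-tree and $w'$ in the $r$-tree. By maximality, all available arcs of $u$ other than $g$ enter the $r$-tree. All other flips of $y$ are at vertices of the $v$-tree. Thus every neighbour of $y$ in $D-g$ is rich.
- *$x$ is rich and $y$ is not.* Then $\alpha\ne1$. Use $x^0,y^0,\dots,y^1,x^1$, and continue through the rest of the fibre to $x^\alpha$.
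- *Both are rich.* Choose a common arc $\beta\notin\{0,1\}$. By (II), $F(D-g)$ has a Hamilton path between $y^1$ and $y^\beta$. Cover the fibre of $x$ by two disjoint paths from $\{x^0,x^\alpha\}$ to $\{x^1,x^\beta\}$, one possibly trivial. This is possible because the fibre is a clique and the two pairs differ. Join the three paths.

In each case the path contains $x^0y^0$ or $x^1y^1$. ∎

Adding a new vertex whose only arcs are two arcs to the root gives the following.

**Corollary 6.** For every digraph $D$, each copy of an edge of $F(D)$ lies on a Hamilton cycle of $F(D)\square K_2$.

## 4. Rank at most two

From now on, all rooted graphs satisfy the hypothesis of Theorem 2.

If all blocks are bridges or cycles, then $F(G)$ is a grid. Paths and grids of odd order have Hamilton paths but no Hamilton cycles. Together with (G2), this leaves only one case of rank at most two: a single *theta* block, consisting of three internally disjoint paths between branch vertices $s$ and $t$.

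Let the root lie on one of these paths, at distance $p$ from $s$ and $q$ from $t$ along it. Let the other two paths $A,B$ have lengths $a,b$. If $p,q\ge1$, then $a+b\ge3$, since $G-r$ is simple. Listing the flips gives the following description of the flip graph $F_{p,q}$.

- The trees containing the whole root path form a rectangle $R=P_a\square P_b$. Its vertex $(i,j)$ omits the $i$th edge of $A$ and the $j$th edge of $B$, counted from $s$.
- The trees omitting an edge between $s$ and the root form $P_p\square P_{a+b}$, which has $p$ *levels*. The first level is the path
$$L=(0,b),\dots,(0,1),(1,0),\dots,(a,0).$$
It is joined to $R$ by the edges $(0,j)(1,j)$ and $(i,0)(i,1)$.
- Symmetrically there are $q$ levels on the side of $t$. The first is
$$L'=(a+1,1),\dots,(a+1,b),(a,b+1),\dots,(1,b+1),$$
joined to $R$ by the edges $(a+1,j)(a,j)$ and $(i,b+1)(i,b)$.

Put $F_{0,0}=R$. For $p\geq1$, the trees in which $s$ is a leaf form the triangle $\Delta=\{(1,1),(0,1),(1,0)\}$.

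**Lemma 7.** Let $G$ be a theta graph that is not a basket. Then $F(G)$ has a Hamilton cycle and at least three vertices of degree two. If $r=t$ and at most one of the three paths has length one, then there are two edges leaving $\Delta$, given by flips at different vertices, that each lie on a Hamilton cycle.

*Proof.* Assume $p\ge1$. The two ends of each outermost level have degree two. If $q=0$, so does $(a,b)$.

We can *add $k$ levels* to a Hamilton cycle of $F_{p,q}$ whenever $k\ge2$ and $k(a+b)$ is even. The cycle contains an end edge of the last level, and by (G2) the new levels have a Hamilton cycle containing their first level. Splice the two cycles. We can also add levels to a side that has none, provided $a+b\ge3$. For example, if $p=0$, then $(1,1)$ has degree two, and each of its edges in $R$ is parallel to an edge of $L$.

The graph $F_{1,0}$ is the grid $\{0,\dots,a\}\times\{0,\dots,b\}$ with the corner $(0,0)$ replaced by an edge. By (G2) or (G3) it has a Hamilton cycle. When $a,b\ge2$, this cycle can be chosen to contain $(0,1)(0,2)$ and $(1,0)(2,0)$.

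Suppose $q=0$, so any of the three paths may serve as the root path. If some length is odd, let $p$ be the smallest odd length and add $p-1$ levels to $F_{1,0}$. Under the last hypothesis of the lemma we have $a,b\geq2$, and the two edges just named leave $\Delta$. If splicing removes one of them, it creates an edge from $\Delta$ to the second level, which serves instead. If all lengths are even, add $p$ levels to a Hamilton cycle of $R$. We can splice at either edge at $(1,1)$ and retain the other.

Suppose $p,q\ge1$. If one of them is even, say $q$, add $q$ levels to $F_{p,0}$. If $p,q,a,b$ are all odd, then say $q\ge3$, because $G$ is not a basket, and the same construction works. It remains to treat $p,q$ odd and, by symmetry, $a$ even. By adding levels it suffices to consider $F_{1,1}$.

Start with the cycle
$$Z=(1,b),\,L,\,(a,1),\,L'.$$
For $i=2,4,\dots,a-2$, insert rows $i,i+1$ of $R$ into the edge $(i,0)(i+1,0)$, going out along one row and back along the other. Insert the remaining vertices of row $1$ in adjacent pairs into the parallel edges of $L$. If their number is odd, leave out $(1,1)$ and insert it into $(0,1)(1,0)$. Treat row $a$ symmetrically. ∎

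**Lemma 8.** Let $G$ be a basket, so $p=q=1$ and $a,b$ are odd. Then $F(G)$ has no Hamilton cycle, but it has the following Hamilton paths.

1. For even $k$ with $2\le k<a$, there is one between any two of $(k-1,0)$, $(k+1,0)$ and $(k,1)$.
2. There is one from $\Delta$ to $(2,1)$, and one from $\Delta$ to $(1,2)$.

*Proof.* Colour $(i,j)$ by the parity of $i+j$. There are three more odd vertices than even ones, but only two edges join odd vertices. So there is no Hamilton cycle.

For (1), start with $Z$ and insert the rest of rows $1$ and $a$ in pairs. Insert the pairs of rows
$$(2,3),\dots,(k-2,k-1),\qquad (k+1,k+2),\dots,(a-2,a-1)$$
as before. For even $j<b$, insert $(k,j),(k,j+1)$ into the parallel edge of row $k+1$. The resulting cycle misses only $(k,1)$, and it contains the path
$$(k-1,0),(k,0),(k+1,0),(k+1,1).$$
Deleting either cycle edge at $(k,0)$ and appending $(k,1)$ gives two of the required paths. For the third, replace $(k+1,0)$ by $(k,1)$ in the cycle, delete $(k-1,0)(k,0)$, and append $(k+1,0)$ to $(k,0)$.

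For (2), by symmetry it suffices to reach $(2,1)$. If $a\ge3$, use (1) with $k=2$. If $a=1$, use
$$(1,0),(0,1),(1,1),(1,2),(0,2),\dots,(0,b),(1,b),(1,b+1),(2,b),\dots,(2,1).\qquad∎$$

This proves Theorem 2 for exceptional graphs and for rank at most two.

## 5. Absorbing the trees that avoid a root edge

We prove the rest of Theorem 2 by induction on the number of edges. Let $G$ have rank $c\ge3$, and assume the theorem for graphs with fewer edges.

A *root edge* is an edge at $r$. It is *single* if no other edge has the same ends. Throughout this section, $e=ru$ is single, $\deg u\ge2$, and $G-u$ is connected. Then $F(G)$ is partitioned into
$$X=F(G/e)\quad\text{and}\quad Y=F(G-e),$$
the trees containing and avoiding $e$. The graphs $G/e$ and $G-e$ satisfy the hypothesis of Theorem 2 and have ranks $c$ and $c-1$.

For $z\in X$, let $K(z)$ be its set of neighbours in $Y$. It has one member for each edge $uw\ne e$ such that $w$ is not a descendant of $u$. The nonempty sets $K(z)$ are cliques partitioning $Y$.

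- An edge $zz'$ of $X$ is *open* if $K(z)$ and $K(z')$ are both nonempty.
- It is *good* if $Y$ has a Hamilton path from $K(z)$ to $K(z')$.
- A vertex of $X$ is a *site* if all but at most one of its edges in $X$ are good.

The descendant sets of $u$ in adjacent trees are nested. Hence every open edge is parallel to an edge of $Y$. The following observation is where symmetry is essential.

**(O)** If $u$ is a leaf of $z$, then at most one edge of $X$ at $z$ is not open.

Indeed, such an edge must be a flip $w\to u$, where $w$ is an ancestor of every non-root neighbour of $u$. Since $w$ is itself a neighbour of $u$, it is unique.

**Lemma 9.** Suppose $X$ is edge-Hamiltonian.

1. Let $xy$ be an edge of $X$ and $z$ a site. If $z\notin\{x,y\}$, or $xy$ is not good, or all edges at $z$ are good, then $xy$ lies on a Hamilton cycle of $F(G)$.
2. Suppose $\deg u\le3$ and $Y$ has a Hamilton cycle $C$. Then each edge of $C$, and each edge between $X$ and $Y$, lies on a Hamilton cycle of $F(G)$.

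*Proof.* (1) A Hamilton cycle of $X$ through $xy$ has a good edge at $z$ other than $xy$. Insert a Hamilton path of $Y$ into that edge.

(2) All cliques $K(z)$ have size at most two. So every vertex of $Y$ lies on an edge of $C$ that leaves its clique, and $C$ has at least two such edges. Each is parallel to an edge of $X$, so we can splice at whichever one we choose. ∎

Call $z\in X$ *normal* if $u$ is a leaf and $z-u$ is a DFS tree of $G-u$. A normal tree has exactly $c$ edges in $X$, and $|K(z)|=\deg u-1$.

**Lemma 10.**

1. If $\deg u=2$ and $G-e$ is not exceptional, there are at least three sites.
2. If $\deg u\ge3$, every normal tree is a site, except possibly when $c=3$ and $G-e$ has a theta block that is not a basket. The conclusion also holds if that block is rooted at one branch vertex and $u$ is the other.
3. In the remaining case of (2), there is a site $z$ with $|K(z)|\ge2$. If moreover $\deg u=3$, there are two such sites, or one whose edges are all good.

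*Proof.* If $Y$ is edge-Hamiltonian, all open edges are good. By (O), every tree in $X$ with $u$ a leaf is then a site. By induction, this covers the case that $c\ge4$ and $G-e$ is not exceptional.

*Part (1).* We may assume $c=3$. Then $Y$ is Hamiltonian and has at least three vertices of degree two, by Lemma 7 or because it is a grid. Both edges at such a vertex lie on a Hamilton cycle. By (O), its neighbour in $X$ is a site.

*Part (2).* Let $z$ be normal. Since $G-u$ is connected, $u$ lies in just one block of $G-e$ and is not its root.

*Suppose all blocks of $G-e$ are bridges or cycles.* Write $Y=P_m\square H$, where $m\ge3$ is the length of the cycle containing $u$, and $H$ is a grid of dimension $c-2$. Then
$$K(z)=\{(i,h),(i+1,h)\}$$
for some $i$ and some corner $h$ of $H$. The $c$ neighbours of $z$ have the cliques
$$\{(i-1,h)\},\qquad \{(i+2,h)\},\qquad \{(i,h'),(i+1,h')\}\quad(h'\text{ adjacent to }h),$$
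where an index out of range gives the empty set.

If $|Y|$ is even, we may assume $c=3$. A Hamilton cycle containing the side $P_m\times\{h\}$ leaves $K(z)$ towards two different cliques. So two of the three edges at $z$ are good.

If $|Y|$ is odd, reverse $P_m$ if necessary to make $i$ odd. By (G1) and (G3), there are Hamilton paths from $(i,h)$ to $(i+2,h)$ and to each $(i+1,h')$. So at least $c-1$ edges at $z$ are good.

*Suppose $G-e$ consists of a basket and bridges.* We need two good edges at $z$. If $u$ is a branch vertex, say $s$, then $K(z)=\Delta$ and Lemma 8(2) applies. Otherwise, up to symmetry, $K(z)=\{(i,0),(i+1,0)\}$. Let $k$ be the even member of $\{i,i+1\}$. One neighbour of $(k,0)$ lies in $K(z)$, and the other two lie in the cliques of two different neighbours of $z$. Apply Lemma 8(1).

Finally, if the theta block is rooted at $t$ and $u=s$, then $K(z)=\Delta$. There are no multiple edges at $u$, so Lemma 7 gives two good edges.

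*Part (3).* Here $c=3$ and $Y$ has a Hamilton cycle $C$. Define a graph $\Sigma$ on $\{z:K(z)\ne\emptyset\}$ by joining $z,z'$ when $C$ has an edge between their cliques. It is a connected subgraph of $X$, and all its edges are good. We use two facts.

First, if $|K(z)|\ge2$, then $z$ has at most four edges in $X$. Indeed, at least two of its three non-tree edges meet $u$, and each of these gives at most one flip within $X$.

Second, some clique has size one. Take a shortest $r$–$u$ path in $G-e$, make all other neighbours of $u$ its children, and extend to a spanning tree. This tree has no flip at $u$ within $Y$.

Let $z_0$ be normal. If it has degree at least two in $\Sigma$, it is a site. Otherwise follow $\Sigma$ from $z_0$ through vertices of degree two, obtaining a path $z_0,\dots,z_k$ whose last vertex does not have degree two.

An even number of edges of $C$ leaves each clique. By induction along the path, a positive even number of them joins $K(z_i)$ to $K(z_{i+1})$. These edges form a matching, so every $K(z_i)$ has size at least two. By the second fact, the path is not all of $\Sigma$. Hence $z_k$ has degree at least three in $\Sigma$, and by the first fact it is a site.

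If $\deg u=3$, then $G-u$ has a cycle, so there are two normal trees. Suppose they lead to the same site $z$. If neither equals $z$, their two paths account for four edges of $C$ leaving the two-element set $K(z)$. Then $z$ has no third neighbour in $\Sigma$, a contradiction. So $z$ is normal and has degree three in $\Sigma$, which means all its edges are good. ∎

**Corollary 11.** Suppose $X$ is edge-Hamiltonian, $\deg u\ge3$, and $G-u$ has a cycle. An edge $xy$ of $X$ lies on a Hamilton cycle of $F(G)$ provided $u$ has a child in $x$ or in $y$.

*Proof.* There are at least two normal trees, and if $c=3$ then $\deg u=3$. So Lemma 10 gives a site whose edges are all good, or two sites in which $u$ is a leaf. In the latter case, one of them lies outside $\{x,y\}$. Apply Lemma 9(1). ∎

## 6. Completing the induction

Let $G$ be non-exceptional of rank $c\ge3$, and fix an edge $xy$ of $F(G)$. We find a Hamilton cycle through $xy$.

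### Step 1: several blocks

Contracting bridges and reattaching every block at $r$ does not change $F(G)$. So assume there are no bridges and all blocks contain $r$. Suppose there are at least two blocks.

If all blocks are cycles, one is even, and (G2) and Lemma 4 apply. If some block is not a cycle and none is a basket, then induction and Lemma 4 apply.

Suppose a block $B$ is a basket. Then $x\cap y$ contains a root edge $e=ru$ of $B$ such that $u$ has a child in $x$ or $y$. This is clear if the flip is outside $B$. Otherwise one of the two parents involved in the flip is not $r$, and we take the last edge of its path to $r$. The graph $G/e$ is not exceptional, so Corollary 11 applies.

From now on $G$ is 2-connected.

### Step 2: spindles

A *spindle* consists of internally disjoint paths from $r$ to one other vertex. Suppose $G$ is a spindle. If all its paths are edges, then $F(G)$ is complete.

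Otherwise consider the root edges $e$ of the longer paths. For each of them, neither $G/e$ nor $G-e$ is exceptional. If some such $e$ lies in both $x$ and $y$, use Lemmas 10(1) and 9(1). If it lies in exactly one, use Lemma 9(2).

If none lies in either tree, choose any such $e$. Then $x$ is a DFS tree of $G-e$. The edge $xy$ lies on a Hamilton cycle of $F(G-e)$, by induction if $c\ge4$, and because $x$ has degree two there if $c=3$. Use Lemma 9(2).

So assume $G$ is not a spindle. Contract a root edge, or a two-edge path from $r$ whose middle vertex has degree two, and delete loops. The result has no bridge, and all its blocks contain the root. If they were all cycles, 2-connectivity would force $G$ to be a spindle. Therefore:

**(A)** Such a contraction is exceptional only if it is a basket. In particular, $F(G/e)$ is edge-Hamiltonian for every single root edge $e$.

### Step 3: a basket with an extra triangle

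Suppose $G$ is a basket with root edges $rs,rt$, together with a new vertex $u$ adjacent to $r$ and $s$.

The graph $G-rt$ consists of a triangle and an even cycle, so $F(G-rt)=P_3\square P_n$ with $n$ even. The two normal trees for $rt$ are nonadjacent, and both are sites by Lemma 10(2). Thus Lemma 9 applies if $rt$ belongs to $x$ or $y$.

Every edge of $P_3\square P_n$ outside its middle copy of $P_n$ lies on a comb-shaped Hamilton cycle. Lemma 9(2) covers these edges too.

In the middle copy, $x$ and $y$ contain $rs$, and all vertices of the even cycle descend from $s$. With respect to $e=rs$ we therefore have $|K(x)|=|K(y)|=1$. Lemma 10 gives a site with $|K|\ge2$, so Lemma 9(1) applies.

Having dealt with these graphs, we may assume:

**(B)** If $u$ has degree two, with distinct neighbours $r,w$, and $w$ is adjacent to $r$, then $G-ru$ is not exceptional.

Indeed, $G-u$ is 2-connected, has rank at least two, and is not a basket.

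### Step 4: a common root edge with an end of degree two

**Claim 1.** Let $e=ru\in x\cap y$ be single, with $\deg u=2$. We are done if $G-e$ is not exceptional, or if $u$ has a child in both $x$ and $y$.

*Proof.* In the first case use Lemmas 10(1) and 9(1). So let $G-e$ be exceptional, and let $w$ be the child of $u$. By (B), $w$ is not adjacent to $r$.

Let $X^*$ be the subgraph of trees containing $w\to u$. It is edge-Hamiltonian by (A). In all other trees $u$ is a leaf, and these trees form $F(G-u)\square K_2$.

Use the terminology of Section 5 for $G/e$ and its single root edge at $w$. The two parts are $X^*$ and the copy of $F(G-u)$ with $u\to r$. We claim that at least three vertices of $X^*$ have at most one non-open edge.

The graph $G-u$ is exceptional of rank at least two, so it is simple. If $G-u-w$ has a cycle, it has at least three spanning trees, and (O) proves the claim.

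Otherwise, since $G-u-w$ is connected, $G-u$ consists of a basket and bridges, and $w$ is a branch vertex of the basket. Let $\rho\ne r$ be the root of the basket. Take the $ab\ge3$ trees in its rectangle $R$, add $u\to r$, and flip $w$ to $u$. In each resulting tree, the only non-tree edge meeting the path from $\rho$ to $r$ is $\rho w$. So the arc $w\to\rho$ stays available after every flip in $X^*$ except $\rho\to w$. This proves the claim.

A Hamilton cycle of $X^*$ through $xy$ therefore contains another open edge. By Corollary 6, a parallel edge lies on a Hamilton cycle of $F(G-u)\square K_2$. Splice the two cycles. ∎

### Step 5: a common root edge whose end meets every cycle

**Claim 2.** We are done if $e=ru\in x\cap y$ is single and $G-u$ is a tree.

*Proof.* Here $\deg u=c+1$. Lemma 10 gives a site $z$ with $|K(z)|\ge2$, which can be taken to be normal if $c\ge4$. By Lemma 9(1), we may assume that $z\in\{x,y\}$ and that $xy$ is good.

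Then $xy$ is open, so some neighbour $w\ne r$ of $u$ is a descendant of $u$ in neither tree. In both trees its path to $r$ is the unique such path in $G-u$. The last edge $e'=ru'$ of this path is single and lies in $x\cap y$.

*Case 1: $\deg u'=2$.* If $u'$ is adjacent to $u$, then $G-e'$ is not exceptional by (B). Otherwise $u'\ne w$, so $u'$ has a child in both trees. Claim 1 applies.

*Case 2: $\deg u'\ge3$ and $G-u'$ has a cycle.* By Corollary 11, we may assume that $u'$ is a leaf in both trees, so $w=u'$. But $u'$ has a child in the tree $G-u$. Thus $z$ is not normal, which gives $c=3$ and $\deg u=4$.

Every leaf of $G-u$ is adjacent to $u$. So, besides $e$ and $uu'$, there is an edge from $u$ to a leaf strictly below $u'$ in $G-u$. All vertices strictly below $u'$ in $G-u$ descend from $u$ in $z$. Since $|K(z)|\ge2$, the fourth edge at $u$ goes to a different branch of $G-u$ at $r$.

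It follows that $G-e'$ consists of two cycles meeting at $u$, and the one through $r$ has length at least three. The two normal trees for $e'$ are therefore nonadjacent, and both are sites by Lemma 10(2). Apply Lemma 9(1).

*Case 3: $G-u'$ is a tree.* Every cycle contains both $u$ and $u'$. So each component of $G-u-u'$ is a tree with at most one edge to each of them. By 2-connectivity, $G$ consists of the path $u,r,u'$ and $c$ further internally disjoint $u$–$u'$ paths.

By Lemma 10(2), the normal tree for $e$ is a site for $e$, and likewise for $e'$. These two trees differ at every inner vertex of the $c$ paths. There are at least two such vertices, since $G-r$ is simple. So one of the two trees lies outside $\{x,y\}$, and Lemma 9(1) applies. ∎

### Step 6: choosing the root edge

If $x\cap y$ contains a root edge that is not single, Theorem 3 applies. So assume all common root edges are single.

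Let the flip change the parent of $v$ from $w$ in $x$ to $w'$ in $y$. The case $w=w'=r$ is Step 7. Assume $w\ne r$.

The path from $w$ to $r$ is common to both trees. Let $ru$ be its last edge, so that $u$ has a child in $x$. If $\deg u\ge3$, apply Corollary 11 or Claim 2. If $\deg u=2$, Claim 1 applies unless $G-ru$ is exceptional and $u=w$ has neighbours $r$ and $v$.

In that remaining case, (B) gives $w'\ne r$. Repeat the argument with $x$ and $y$ exchanged. We are done unless $w'$ also has degree two, with neighbours $r$ and $v$. But then $G-u$ is 2-connected, has rank at least two, and has a root neighbour of degree two. It is not a basket, so $G-ru$ is not exceptional, a contradiction.

### Step 7: exchanging two root edges at one vertex

Finally, suppose the flip exchanges two of the $m\ge2$ edges between $v$ and $r$. Use the notation of Section 3, with $x=z^0$ and $y=z^1$. The graph $X$ of forests is $F(G')$, where $G'$ arises by contracting $v$ into $r$. By (A) and induction, $X$ has a Hamilton cycle or $G'$ is a basket.

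*Suppose $X$ has a Hamilton cycle.* It suffices to find a Hamilton cycle $C$ of $X$ with an edge joining two rich forests, this edge being incident with $z$ if $z$ is rich. Label that edge by a common arc other than $0,1$, and label the other edges of $C$ alternately $0$ and $1$. Traverse each fibre from its incoming label to its outgoing label. This gives a Hamilton cycle of $F(G)$, in which we can make $z^0$ and $z^1$ consecutive.

If $m\ge3$, all forests are rich and any $C$ works. Let $m=2$. If $z$ is not rich, any $C$ works again: a forest in which $v$ has no children is rich, and by the argument for (O) it has at most one non-rich neighbour.

If $z$ is rich, then $v$ has a neighbour $w\ne r$ in the $r$-tree. Let $ru\in x\cap y$ be the last edge of its path to $r$. Both $G-ru$ and $G-u$ contain the double edge. So Claim 1 or Corollary 11 applies unless $u=w$ is a leaf with $\deg u\ge3$.

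In that case, flip a neighbour of $u$ other than $r,v$ to $u$, obtaining a rich forest $z'$. The vertex $u$ has two root edges in $G'$. Hence Theorem 3 gives a Hamilton cycle $C$ of $X$ through $zz'$, as required.

*Suppose $G'$ is a basket.* By 2-connectivity, we may assume that its root edges come from $vs$ and $rt$. In the notation of Section 4, $F(G)$ is partitioned into
$$(R\cup L')\square K_m\qquad\text{and}\qquad L\square K_{m+1}.$$
If $z\in L$, then $rt\in x\cap y$ and $t$ has a child, so Corollary 11 applies.

Otherwise take a Hamilton cycle of $R\cup L'=F_{0,1}$. Since $(1,1)$ has degree two there, the cycle contains an edge $\varepsilon$ of $R$ parallel to an edge of $L$. Delete a cycle edge at $z$ other than $\varepsilon$, obtaining a Hamilton path $Q$ that starts at $z$.

Traverse $Q$ from $z^0$ using arc $0$. Separately, start at $z^1$ and traverse the rest of $Q\square K_m$ fibre by fibre. Joining these paths at both ends gives a Hamilton cycle of the first part through $xy$ and a copy of $\varepsilon$. The second part is edge-Hamiltonian by Lemma 4, so we can splice at $\varepsilon$.

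This completes the proof of Theorem 2, and hence of Theorem 1. ∎

## References

1. N. Behrooznia and T. Mütze, Listing spanning trees of outerplanar graphs by pivot-exchanges, *STACS 2025*; arXiv:2409.15793.
2. M. Bonamy, M. Hoffmann, C. Legrand-Duchesne and G. Rote, A Gray code for arborescences of tournaments, arXiv:2603.28614.
3. B. Cameron, A. Grubb and J. Sawada, Pivot Gray codes for the spanning trees of a graph ft. the fan, *Graphs Combin.* 40 (2024).
4. W.-K. Chen, Hamilton circuits in directed-tree graphs, *IEEE Trans. Circuit Theory* 14 (1967).
5. R. L. Cummins, Hamilton circuits in tree graphs, *IEEE Trans. Circuit Theory* 13 (1966).
6. C. A. Holzmann and F. Harary, On the tree graph of a matroid, *SIAM J. Appl. Math.* 22 (1972).
7. A. Itai, C. H. Papadimitriou and J. L. Szwarcfiter, Hamilton paths in grid graphs, *SIAM J. Comput.* 11 (1982).
8. D. E. Knuth, *The Art of Computer Programming*, Vol. 4A, Addison-Wesley, 2011.
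9. B. Liu and D. Wong, Generating pivot Gray codes for spanning arborescences of complete digraphs and split digraphs in constant amortized time, arXiv:2610.37783.
10. B. Liu, D. Wong, C.-T. Lam and S.-K. Im, Generating pivot Gray codes for spanning trees of complete graphs in constant amortized time, *SODA 2026*; arXiv:2510.22662.
11. G. Pruesse and F. Ruskey, Gray codes from antimatroids, *Order* 10 (1993).
12. Rao and Raju, On tree graphs of directed graphs, *IEEE Trans. Circuit Theory* 19 (1972).
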